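\documentclass[twocolumn,prc]{revtex4-1}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks[2]

\begin{document}

\title{Model-independent nuclear modification \\
of the longitudinal-transverse structure-function ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nuclear data in deep inelastic scattering are usually analyzed with the longitudinal-transverse ratio of the free nucleon, $R_A=R_N$. Convolution-model calculations indicate that this equality fails at medium and large $x$. Here its failure is derived from perturbative QCD without a nuclear model, for all nuclei and for small $x$ as well. Apart from positivity and regularity conditions, the only nuclear input is that the quark distributions extend to an endpoint $X_A>1$. The Bjorken limit is found exactly, $R_A/R_N\to\ln(X_A/x)/\ln(1/x)$, independently of the shapes of the distributions and of the perturbative order. This limit is approached too slowly to be measured, but it implies that $R_A=R_N$ cannot hold in any open region of $x$ and $Q^2$, even with gluon, target-mass, and higher-twist terms. At finite $Q^2$, the twist-two difference $R_A-R_N$ is expressed by the slope of the EMC ratio, at order $\alpha_s$ and exactly in the target mass. For the usual EMC shape, its quark part is negative at medium $x$ and turns positive before the EMC minimum. A lower bound on $R_A$ is obtained for an arbitrary non-negative nuclear gluon distribution.
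\end{abstract}
\maketitle

\section{Introduction}
\label{intro}

Lepton deep inelastic scattering is the main source of information on the parton distribution functions (PDFs) of nucleons and nuclei. For an unpolarized target, the cross section contains a transverse structure function $F_1$ and a longitudinal one $F_L=(1+Q^2/\nu^2)F_2-2xF_1$. Here $\nu$ is the energy transfer, $Q^2$ is the photon virtuality, and $x=Q^2/(2M_N\nu)$ with the nucleon mass $M_N$. Most experiments do not separate the two functions, so the ratio $R=F_L/(2xF_1)$ has to be supplied.

The function $F_2$ of a nucleus $A$ differs from that of the nucleon $N$. It is depleted at medium $x$, which is the EMC effect, and it remains nonzero at $x>1$ \cite{bcdms,fomin,freese}. No such difference has been established for $R$ \cite{hermes,guzey}, although a Coulomb-corrected analysis gave the hint $R_A-R_D=-0.084\pm0.040$ relative to the deuteron at $x=0.5$ \cite{solvignon}. It is therefore customary to set $R_A=R_N$.

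Ericson and Kumano showed that Fermi motion and binding modify $R$ in a convolution model \cite{ek}. Kumano recently calculated the effect for the deuteron and argued that it survives at $Q^2\to\infty$ \cite{kumano,kumano-proc}. These results rest on the impulse approximation, a chosen wave function, and an empirical $R_N$, and they cover medium and large $x$. They leave open whether the omitted effects, such as off-shell corrections, meson exchange, or modified gluons, could restore $R_A=R_N$. They also do not determine the limit of $R_A/R_N$.

In this paper, both questions are answered within QCD factorization. The limit is calculated for arbitrary nuclear PDFs, and it is used to exclude $R_A=R_N$ at finite $Q^2$. The sign and size of the twist-two modification are then related to the EMC effect. All the results are analytic. The necessary formulas are derived in Sec.~\ref{formalism}, their consequences are given in Sec.~\ref{results}, and Sec.~\ref{summary} is a summary.

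\section{Formalism}
\label{formalism}

The structure functions of a target $T=N,A$ are taken per nucleon, so that $0<x<M_T/M_N$. The quarks are massless, and the flavor number $n_f\le6$ is fixed. Define
\begin{align}
\mu=\frac{M_N^2}{Q^2},\quad
\gamma=\sqrt{1+4\mu x^2},\quad
\xi=\frac{2x}{1+\gamma},
\end{align}
so that $x=\xi/(1-\mu\xi^2)$ and $\mu\xi^2<1$. The operator product expansion gives the twist-two functions in terms of the massless ones $F_{2,L}^{(0)}$ \cite{gp,schienbein}. With the above variables, the formulas are the same for all nuclei \cite{ruiz}. Equations (22) and (26) of Ref.~\cite{schienbein} can be written as
\begin{align}
F_L&=\frac{x^2}{\xi^2\gamma}\big[F_L^{(0)}(\xi)+2m(\xi)\big],
\nonumber\\
2xF_1&=\frac{x^2}{\xi^2\gamma}\big[F_2^{(0)}(\xi)-F_L^{(0)}(\xi)+m(\xi)\big],
\label{eq:tmc}
\end{align}
where $m=c_1H_1+c_2H_2$ and
\begin{align}
&H_p(\xi)=\int_\xi^\infty\frac{dy}{y^p}\,F_2^{(0)}(y),
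\nonumber\\
&c_1=\frac{4\mu^2\xi^4}{(1+\mu\xi^2)^2},\quad
c_2=\frac{2\mu\xi^3(1-\mu\xi^2)}{(1+\mu\xi^2)^2}.
\label{eq:H}
\end{align}
Higher-twist terms may be added inside the brackets of Eq.~(\ref{eq:tmc}). They may depend on the target in any way, provided that they fall as some positive power of $1/Q$, locally uniformly in $\xi$.

The massless functions are determined by the PDFs $f=(q_1,\dots,q_{n_f},g)$, where $q_i$ is the sum of the quark and antiquark distributions. Let $a=\alpha_s/(2\pi)$, $t=\ln(Q^2/\Lambda^2)$, and $\beta_0=11-2n_f/3$, so that $a\simeq2/(\beta_0t)$. It is convenient to shift the moment index by $1/2$ and use $\tilde f(n)=\int dy\,y^{n-3/2}f(y)$. Then
\begin{align}
\frac{d\tilde f}{dt}=P(n,a)\tilde f,\quad
\int dx\,x^{n-5/2}F_k^{(0)}=C_k(n,a)\cdot\tilde f
\label{eq:dglap}
\end{align}
for $k=2,L$. The splitting functions $P$, the coefficient functions $C_k$, and the $\beta$ function are truncated at a fixed order.

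Only the large-$n$ structure of these functions is needed. Write $P=\mathrm{diag}(d_q,\dots,d_q,d_g)+V$ with
\begin{align}
d_{q,g}&=-k_{q,g}(a)\ln n+b_{q,g}(a),
\nonumber\\
k_q&=2C_Fa+O(a^2),\quad k_g=2C_Aa+O(a^2),
\label{eq:d}
\end{align}
where $b_{q,g}=O(a)$, $C_F=4/3$, and $C_A=3$. In a half-plane $\mathrm{Re}\,n\ge n_0$, with $\ell$ denoting a fixed power of $\ln|n|$,
\begin{align}
&V_{qq'}=O\big(a/|n|^2+a^2\ell/|n|\big),
\nonumber\\
&V_{qg},\ V_{gq},\ V_{gg}=O(a\ell/|n|),
\nonumber\\
&C_{2,q_i}=e_i^2+O(a\ell),\qquad C_{2,g}=O(a\ell),
\nonumber\\
&C_{L,q_i}=\frac{2C_Fa}{n}\big[e_i^2+O(1/|n|+a\ell)\big],
\nonumber\\
&C_{L,g}=O(a/|n|).
\label{eq:largen}
\end{align}
The shift of $n$ is what removes the $a/n$ term from $V_{qq'}$. Indeed, the one-loop quark kernel is $aC_F[\frac32+1/(n^2-\frac14)-2\psi(n+\frac12)-2\gamma_E]$, and $\psi(n+\frac12)=\ln n+O(n^{-2})$. Equations (\ref{eq:d}) and (\ref{eq:largen}) hold for the $\overline{\rm MS}$ splitting and coefficient functions through three loops \cite{mvv-split,mvv-coef}. The linearity in $\ln n$ holds to all orders \cite{korchemsky}. In the following, ``any order'' means any fixed order with this structure. The initial scale $Q_0$ is taken high enough that $k_q\ge ca$ and $k_g-k_q\ge ca$ for some $c>0$ at all $Q\ge Q_0$.

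The PDFs at $Q_0$ are locally integrable and vanish above an endpoint $X$. It is assumed that, for all $y<X$ sufficiently close to $X$,
\begin{align}
&q_i(y)\ge0,\qquad \int_y^X dy'\sum_iq_i>0,
\nonumber\\
&\int_y^X dy'\,|g|\le C\int_y^X dy'\sum_iq_i .
\label{eq:input}
\end{align}
Here and below, $C$ denotes a constant. No functional form is assumed, and no sign condition is needed away from the endpoint. The nucleon has $X_N=1$. For a nucleus, only $X_A>1$ is used. The endpoint is $X_A=M_A/M_N\simeq A$ unless the PDFs vanish identically on an interval below the kinematical limit.

The last condition in Eq.~(\ref{eq:input}) says that the gluon is not harder than the quarks at the endpoint. In leading-order evolution, it is automatic for non-negative PDFs once $Q_0$ is raised. To see this, let $E(n)$ be the evolution matrix from $Q_0$ to $Q$, and define
\begin{align}
s=\int_{t_0}^{t}k_q\,dt',\quad
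B=\int_{t_0}^{t}b_q\,dt',\quad
\tau=\int_{t_0}^{t}a\,dt'.
\label{eq:s}
\end{align}
Diagonalizing the leading-order singlet matrix at fixed $s$ and real $n\to\infty$ gives $E_{qq}\propto n^{-s}$ and $E_{qg},E_{gq}\propto n^{-s-1}/\ln n$ asymptotically. It also gives $E_{gg}=O(n^{-9s/4}+n^{-s-2})$. For $s>4/5$, therefore, $E_{gq}=o(E_{qq})$ and $E_{gg}=o(E_{qg})$. These elements are Laplace transforms of positive kernels in the logarithm of the momentum fraction. By Karamata's Tauberian theorem \cite{feller}, the same relations hold for the integrals of the kernels over a shrinking interval at the endpoint. Convolution with non-negative PDFs then gives Eq.~(\ref{eq:input}) at $Q$.

Next, the evolution is solved for $Q^2\to\infty$ at fixed $x<X$, at any order. Since $\int a^2dt$ converges,
\begin{align}
s=2C_F\tau+O(1)=\frac{4C_F}{\beta_0}\ln t+O(1),\quad B=O(s).
\label{eq:sasym}
\end{align}
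With $u=\ln(y/x)$, $L=\ln(X/x)$, and $w_j(u)=e^{-u/2}f_j(xe^u,Q_0^2)$, the solution of Eq.~(\ref{eq:dglap}) is
\begin{align}
F_k^{(0)}(x)&=x\sum_j\int_0^Ldu\,w_j(u)K_{kj}(u),
\nonumber\\
K_{kj}(u)&=\frac{1}{2\pi i}\int dn\,e^{nu}\,[C_kE]_j(n).
\label{eq:kernel}
\end{align}
The contour is chosen as $\mathrm{Re}\,n=s/u$. Thus $E$ is needed only for $\mathrm{Re}\,n\ge s/L$, where $|n|$ is large and $\tau=O(|n|)$.

Let $(\hat q,\hat g)$ be a column of $e^{-B}n^sE$, with initial value $(\hat q_0,\hat g_0)$. It satisfies
\begin{align}
d\hat q/dt&=V_{qq}\hat q+V_{qg}\hat g,
\nonumber\\
d\hat g/dt&=(d_g-d_q+V_{gg})\hat g+V_{gq}\hat q .
\end{align}
For large $|n|$, the real part of $d_g-d_q+V_{gg}$ is at most $-\frac c2a\ln|n|$, and $\ell\le C|n|^{1/4}$. Let $q_*$ be the maximum of $|\hat q|$ over the evolution interval. The second equation gives
\begin{align}
|\hat g|\le|\hat g_0|\,|n|^{-c\tau/2}+C|n|^{-3/4}q_* .
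\end{align}
Inserting this bound in the first equation gives
\begin{align}
|\hat q-\hat q_0|&\le Cq_*\big(\tau|n|^{-2}+|n|^{-3/4}+\tau|n|^{-3/2}\big)
\nonumber\\
&\quad+C|n|^{-3/4}|\hat g_0|
\nonumber\\
&\le C|n|^{-1/2}\,(q_*+|\hat g_0|).
\end{align}
Hence $q_*$ is bounded and $\hat q=\hat q_0+O(|n|^{-1/2})$. Also, $\hat g=O(|n|^{-1/2})$ once $\tau\ge1/c$. Multiplying by the coefficient functions of Eq.~(\ref{eq:largen}) and setting $e_g=0$, we obtain
\begin{align}
[C_2E]_j&=e^Bn^{-s}\big[e_j^2+O(|n|^{-\frac12}+a|n|^{\frac14})\big],
\nonumber\\
[C_LE]_j&=\frac{2C_Fa\,e^B}{n^{s+1}}\big[e_j^2+O(|n|^{-\frac12}+a|n|^{\frac14})\big].
\label{eq:CE}
\end{align}

The main terms are inverted exactly, because $n^{-\sigma}$ is the Laplace transform of $u^{\sigma-1}/\Gamma(\sigma)$. For the error terms, put $n=(s/u)(1+i\theta)$. For $\sigma=s$ or $s+1$ and $|p|\le1$,
\begin{align}
\int|dn|\,|e^{nu}|\,|n|^{p-\sigma}
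&=e^s\Big(\frac su\Big)^{1+p-\sigma}\!\!\int\frac{d\theta}{(1+\theta^2)^{(\sigma-p)/2}}
\nonumber\\
&\le C\Big(\frac su\Big)^p\frac{u^{\sigma-1}}{\Gamma(\sigma)} .
\end{align}
The last step uses Stirling's formula and the fact that the $\theta$ integral is $O(s^{-1/2})$. Therefore, uniformly in $0<u\le L$,
\begin{align}
K_{2j}(u)&=\frac{e^Bu^{s-1}}{\Gamma(s)}\big[e_j^2+O(\delta)\big],
\nonumber\\
K_{Lj}(u)&=\frac{2C_Fa\,u}{s}\,\frac{e^Bu^{s-1}}{\Gamma(s)}\big[e_j^2+O(\delta)\big],
\label{eq:Kasym}
\end{align}
with $\delta=(u/s)^{1/2}+a(s/u)^{1/4}$. Note that $as^{1/4}\to0$ by Eq.~(\ref{eq:sasym}).

At finite $Q^2$, a different form is useful. At order $\alpha_s$, the Altarelli-Martinelli relation \cite{am} reads
\begin{align}
&F_L^{(0)}(\xi)=c_3H_3+c_gH_g,\quad
H_g=\int_\xi^\infty dy\,\frac{y-\xi}{y^3}\,g(y),
\nonumber\\
&c_3=2C_Fa\xi^2,\quad c_g=4a\xi^2\sum_ie_i^2 .
\label{eq:am}
\end{align}
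Abbreviate $\phi=F_2^{(0)}$, and define
\begin{align}
\lambda=\frac{F_L^{(0)}}{\phi},\quad
\kappa=\frac m\phi,\quad
D=1-\lambda+\kappa .
\end{align}
The twist-two ratio of Eq.~(\ref{eq:tmc}) is $R=(\lambda+2\kappa)/D$. For two targets, it follows algebraically that
\begin{align}
D_AD_N(R_A-R_N)&=(1+3\kappa_N)(\lambda_A-\lambda_N)
\nonumber\\
&\quad+(2-3\lambda_N)(\kappa_A-\kappa_N).
\label{eq:alg}
\end{align}
Introduce the EMC ratio $r=\phi_A/\phi_N$, from which the target-mass effects have been removed, and the functions
\begin{align}
J_p(\xi)=H_p^A(\xi)-r(\xi)H_p^N(\xi),\quad p=1,2,3,g .
\label{eq:J}
\end{align}
Because $H_p^A/\phi_A-H_p^N/\phi_N=J_p/\phi_A$, Eq.~(\ref{eq:alg}) becomes
\begin{align}
&R_A-R_N=\Delta_q+\Delta_g,
\nonumber\\
&\Delta_q=\frac{(1+3\kappa_N)c_3J_3+(2-3\lambda_N)(c_1J_1+c_2J_2)}{\phi_AD_AD_N},
\nonumber\\
&\Delta_g=\frac{(1+3\kappa_N)c_gJ_g}{\phi_AD_AD_N}.
\label{eq:identity}
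\end{align}
This identity is exact in $M_N^2/Q^2$ and in the size of the nuclear effects.

These formulas are related to earlier works as follows. The growth of the large-$x$ exponent of the PDFs with $s$ goes back to Gross \cite{gross}. The leading-order behavior of the nucleon structure functions as $x\to1$ was studied for power-like PDFs by L\'opez and Yndur\'ain \cite{ly}. The main term of Eq.~(\ref{eq:Kasym}) is the soft-gluon kernel familiar from such studies. What is added here is an error bound at fixed $x$, with quark-gluon mixing and at any order, which makes arbitrary PDFs tractable. The evolution of nuclear quarks at $x>1$ was studied at finite $Q^2$ in Ref.~\cite{freese}. Nuclear effects on $F_L$ and $R$ were calculated numerically from fitted nuclear PDFs in Refs.~\cite{armesto,guzey}, with emphasis on the gluon, and in nuclear models in Refs.~\cite{ek,kumano,kp,zaidi}. I am not aware of an earlier derivation of the three results below.

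\section{Results}
\label{results}

The first result is the Bjorken limit.

\medskip\noindent
{\bf Result 1.} {\it For any target satisfying Eq.~(\ref{eq:input}), at any order, and for fixed $0<x<X$,
\begin{align}
R(x,Q^2)=\frac{\ln(X/x)}{t\,\ln t}\,[1+o(1)]
\label{eq:main}
\end{align}
as $t=\ln(Q^2/\Lambda^2)\to\infty$. Target-mass and higher-twist terms are included. In particular, for $0<x<1$,
\begin{align}
\frac{R_A}{R_N}\to\frac{\ln(X_A/x)}{\ln(1/x)},\quad
R_A-R_N\simeq\frac{\ln X_A}{t\,\ln t}>0 .
\label{eq:limit}
\end{align}}

To prove this, set $w=\sum_je_j^2w_j$ and
\begin{align}
I_p=\int_0^L\!du\,u^{s-1+p}w,\quad
\bar I=\int_0^L\!du\,u^{s-5/4}\sum_j|w_j| .
\end{align}
Equations (\ref{eq:kernel}) and (\ref{eq:Kasym}) give
\begin{align}
F_2^{(0)}&=\frac{xe^B}{\Gamma(s)}\big[I_0+o(1)\bar I\,\big],
\nonumber\\
F_L^{(0)}&=\frac{2C_Fa}{s}\,\frac{xe^B}{\Gamma(s)}\big[I_1+o(1)\bar I\,\big].
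\label{eq:FI}
\end{align}
Choose $0<u_1<u_2<L$ so that Eq.~(\ref{eq:input}) holds for $u\ge u_1$. The region $u<u_1$ contributes $O(u_1^s)$ to $I_0$, $I_1$, and $\bar I$. The region $u>u_1$ contributes at least a positive constant times $u_2^s$ to $I_0$, because $w\ge0$ there and $\int_{u_2}^Lw\,du>0$. The first region is thus negligible.

In the second region, the weight $u^{s-5/4}$ is increasing, so it is a positive superposition of step functions. Applying the last inequality of Eq.~(\ref{eq:input}) to each step gives $\bar I=O(I_0)$. Moreover, $I_1/I_0$ lies between $u_1$ and $L$ up to $o(1)$. Since $u_1$ may be arbitrarily close to $L$, we have $I_1/I_0\to L$, and
\begin{align}
\frac{F_L^{(0)}}{F_2^{(0)}}\simeq\frac{2C_Fa}{s}\,L\simeq\frac{L}{t\ln t}.
\end{align}
The color factor and $\beta_0$ cancel in the last step by Eq.~(\ref{eq:sasym}). All the estimates are uniform for $x$ in compact subintervals of $(0,X)$, so the shift from $x$ to $\xi$ does not change the result.

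It remains to consider the power corrections. Equation (\ref{eq:FI}) shows that both $F_2^{(0)}$ and $F_L^{(0)}$ exceed $\exp(-Cs\ln s)$. Because $s=O(\ln t)$, they fall more slowly than any power of $1/Q$. Equation (\ref{eq:Kasym}) also shows that $H_{1,2}$ are bounded, so $m=O(1/Q^2)$. Both $m$ and the higher twists are therefore negligible in Eq.~(\ref{eq:tmc}). This proves Eq.~(\ref{eq:main}).

The meaning of this result can be read from Eq.~(\ref{eq:Kasym}). The ratio $R$ measures the average of $\ln(y/x)$, where $y$ is the momentum fraction that the ancestor of the struck quark had at $Q_0$. After a long evolution, the quarks left at $x$ descend from the fastest ones. These have $y\to1$ in the nucleon and $y\to X_A$ in the nucleus.

For $X_A\simeq A$, the relative modification tends to $\ln A/\ln(1/x)$. It is positive at every $x$, including the shadowing region, and it is independent of the binding energy and of the wave function. The convolution model with QCD-evolved nucleon PDFs is a special case, in which $X_A$ is the upper end of the nucleon's light-cone momentum distribution. The persistence of the modification argued for in Ref.~\cite{kumano} is thus confirmed without the model, and its limiting value is determined.

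Equation (\ref{eq:limit}) is not a prediction for an accelerator. It requires $s\gg1$, and the PDFs near $X_A$ are very small, whereas evolution from $\alpha_s=0.4$ to $0.1$ gives only $s\approx0.9$. Its use at finite $Q^2$ is the following.

\medskip\noindent
{\bf Result 2.} {\it Let the nucleon and the nucleus satisfy Eq.~(\ref{eq:input}) with $X_A>X_N=1$, and fix $0<\xi<1$. Suppose that the moments of the initial PDFs, smoothly cut off below $\xi$, are $O(|n|^{-1-\eta})$ on a line $\mathrm{Re}\,n=\mathrm{const}\ge n_0$ for some $\eta>0$. Suppose also that the higher-twist terms are analytic in $t\ge t_0$ at fixed $\xi$. Then, at any order, $R_A=R_N$ for at most finitely many $Q^2\ge Q_0^2$. Consequently, the equality holds in no open region of $(x,Q^2)$ where these conditions are met.}

\medskip
The condition on the moments holds for smooth PDFs that vanish as a positive power of $X-y$. The condition on the higher twists holds for any finite sum of terms $h(\xi)\,a^{\rho}/Q^{2k}$ with $k\ge1$, with locally bounded functions $h$ chosen independently for each target.

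For the proof, note first that the cutoff does not affect the structure functions at $y\ge\xi$. On the given line, the Hermitian part of $P$ is bounded above by Eqs.~(\ref{eq:d}) and (\ref{eq:largen}). Hence $E(n,t_1)$ is bounded in $n$ for each real $t_1\ge t_0$. The coupling $a(t)$ is analytic near $t_1$, and $\|P\|\le C\ln(2+|n|)$ there. Gronwall's inequality then gives
\begin{align}
\|E(n,t)\|\le C\,(2+|n|)^{C|t-t_1|}
\end{align}
for complex $t$ near $t_1$. The coefficient functions grow at most logarithmically. The inverse Mellin integrals for $F_{2,L}^{(0)}(y)$ therefore converge uniformly for $\xi\le y\le X$ and for $t$ in a small disk around $t_1$. Thus $F_{2,L}^{(0)}(\xi)$ and $H_{1,2}(\xi)$ are analytic in $t$, and so are $c_{1,2}$.

Let $\mathcal L$ and $\mathcal T$ denote the first and second brackets of Eq.~(\ref{eq:tmc}), including the higher twists. The function
\begin{align}
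\Phi(t)=\mathcal L_A\mathcal T_N-\mathcal L_N\mathcal T_A
\end{align}
is analytic on $[t_0,\infty)$ and vanishes wherever $R_A=R_N$. By Result 1, it is positive for large $t$. Its zeros are then isolated and confined to a compact interval, so they are finite in number. Finally, any open region of $(x,Q^2)$ contains a segment of a curve of fixed $\xi$. This completes the proof.

Result 2 applies to fixed-target kinematics as well as to an electron-ion collider. Whatever off-shell effects, meson exchange, or shadowing do to the initial PDFs and to higher twists of the stated form, they cannot restore $R_A=R_N$ in a kinematical window. The result does not say how large the difference is in that window. For this purpose, we turn to Eq.~(\ref{eq:identity}).

Assume that $\phi_{A,N}$ are non-negative, that they are positive below 1 with $r$ continuously differentiable, and that $\phi_A$ does not vanish identically above 1. Assume also that $g_{A,N}\ge0$, $D_{A,N}>0$, and $\lambda_N<2/3$. Then every $J_p$ enters Eq.~(\ref{eq:identity}) with a positive coefficient. For $p=1,2,3$,
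\begin{align}
J_p&=\int_\xi^1\frac{dy}{y^p}\,\phi_N(y)\,[r(y)-r(\xi)]
+\int_1^{X_A}\frac{dy}{y^p}\,\phi_A(y),
\label{eq:Jint}\\
\frac{dJ_p}{d\xi}&=-r'(\xi)\,H_p^N(\xi).
\label{eq:Jslope}
\end{align}
The quark part of the modification is therefore controlled by the slope of the EMC ratio.

\medskip\noindent
{\bf Result 3.} {\it Consider the twist-two ratio at fixed $Q^2$, with $F_L^{(0)}$ at order $\alpha_s$.

(a) Let $r'<0$ on $(\xi_0,\xi_m)$ and $r'\ge0$ on $(\xi_m,1)$, and let $J_1(\xi_0)<0$. Then each $J_p$ with $p=1,2,3$ has exactly one zero $\xi_p$ in $(\xi_0,1)$. The zeros satisfy $\xi_0<\xi_1\le\xi_2\le\xi_3<\xi_m$, and
\begin{align}
J_p(\xi)=\int_\xi^{\xi_p}dy\,r'(y)H_p^N(y).
\label{eq:Jzero}
\end{align}
In particular, $\Delta_q<0$ for $\xi_0\le\xi<\xi_1$, and $\Delta_q>0$ for $\xi_3<\xi<1$.

(b) For any shape of $r$, let $r'\ge-\sigma$ on $(\xi,1)$ with $\sigma\ge0$. Define
\begin{align}
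\epsilon=\frac{\sigma\,l}{r(\xi)},\quad
l=\frac{1}{H_1^N}\int_\xi^1\frac{dy}{y}\,(y-\xi)\,\phi_N(y),
\end{align}
and suppose that $\epsilon\le1$. Then, for every $g_A\ge0$,
\begin{align}
R_A\ge\Big(1-\frac{\epsilon}{1-\lambda_N^q}\Big)R_N^q ,
\label{eq:bound}
\end{align}
where $\lambda_N^q$ and $R_N^q$ are $\lambda_N$ and $R_N$ evaluated without the term $c_gH_g$.}

\medskip
For (a), Eq.~(\ref{eq:Jint}) shows that $J_p>0$ on $[\xi_m,1)$. Equation (\ref{eq:Jslope}) shows that $J_p$ increases strictly on $(\xi_0,\xi_m)$. For $\xi_0\le\xi<\xi_m$, the function $\chi(y)=\phi_A(y)-r(\xi)\phi_N(y)$ is non-positive from $\xi$ up to some point $y_*$ and non-negative above it. Hence, for $p=2,3$,
\begin{align}
J_{p-1}-y_*J_p=\int_\xi^{X_A}\frac{dy}{y^p}\,(y-y_*)\,\chi(y)\ge0 .
\end{align}
Thus $J_1<0$ implies $J_2<0$, which implies $J_3<0$. This gives the existence and the order of the zeros. Integrating Eq.~(\ref{eq:Jslope}) gives Eq.~(\ref{eq:Jzero}).

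For (b), insert $r(y)-r(\xi)\ge-\sigma(y-\xi)$ in Eq.~(\ref{eq:Jint}). The average of $y-\xi$ with the weight $\phi_N/y^p$ decreases with $p$, so $J_p\ge-\sigma lH_p^N$ for $p=1,2,3$. Together with $H_g^A\ge0$, this gives
\begin{align}
\lambda_A\ge z\lambda_N^q,\quad \kappa_A\ge z\kappa_N,\quad z=1-\epsilon .
\end{align}
The function $R(\lambda,\kappa)$ has the derivatives $(1+3\kappa)/D^2$ and $(2-3\lambda)/D^2$. Lowering first $\lambda$ and then $\kappa$ to these bounds keeps $D>0$ and can only decrease $R$. Therefore
\begin{align}
R_A\ge R(z\lambda_N^q,z\kappa_N)
=R_N^q\Big[1-\frac{\epsilon}{1-z(\lambda_N^q-\kappa_N)}\Big],
\end{align}
from which Eq.~(\ref{eq:bound}) follows.

The hypotheses of (a) describe the usual EMC curve, with $\xi_m$ at its minimum. They involve only $F_2$, and so do the positions $\xi_p$. A natural choice is $\xi_0\approx0.3$, where the measured ratios are close to unity \cite{kp26}. For $r(\xi_0)=1$, the condition $J_1(\xi_0)<0$ says that the nucleus has fewer charge-weighted quarks per nucleon above $\xi_0$ than the free nucleon. In the region $\xi_0\le\xi<\xi_1$, it follows that $R_A<R_N$ unless $J_g>0$. The exception requires the gluons above $\xi$ to be less depleted, on average, than $F_2$ is at $\xi$.

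This sign should be compared with the convolution model, which gave an increase of about 5\% for nitrogen at $x\approx0.5$ and $Q^2=1$ GeV$^2$ \cite{ek}. That calculation, like the one in Ref.~\cite{kumano}, uses an empirical $R_N$ and on-shell structure functions for off-shell nucleons. It is not a pure twist-two calculation, so it need not obey Result 3. However, any increase of $R$ in the region $\xi_0\le\xi<\xi_1$ must come from gluons, higher orders, or higher twists. Twist-two quarks at order $\alpha_s$ cannot produce it, whatever the origin of the EMC effect.

Part (b) limits the size of a decrease. If $\phi_N/[y(1-y)^3]$ does not increase above $\xi$, then $l\le(1-\xi)/5$. For the illustrative values $\xi=0.5$, $\sigma=0.4$, and $r=0.9$, this gives $\epsilon<0.045$. Apart from the gluon share of $R_N$, the twist-two ratio can then fall by only about 5\%. The same bound holds with the deuteron as the reference target if the upper limit 1 is replaced by $X_D$. A shift as large as the central value of Ref.~\cite{solvignon} would be a much larger fraction of $R$. If it were confirmed, it would point to nuclear gluons or to terms beyond those kept in Result 3.

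The scope of these results should be kept in mind. Results 1 and 2 rely on factorization with fixed-order evolution. They use the region $x>1$ in an essential way, so they do not establish a modification for parametrizations that are cut off at $x=1$. Result 3 gives the sign of the quark part only, and it does not include higher twists. It also inherits the known threshold problem of Eq.~(\ref{eq:tmc}) near $x=1$ \cite{schienbein}.

\section{Summary}
\label{summary}

The nuclear modification of the longitudinal-transverse ratio was derived from QCD evolution and the operator product expansion, without a nuclear model. For any target, $R$ behaves at large $Q^2$ as $\ln(X/x)/(t\ln t)$, where $X$ is the endpoint of its PDFs. Because nuclear quarks extend beyond $x=1$, the ratio $R_A/R_N$ tends to $\ln(X_A/x)/\ln(1/x)>1$. By analyticity, $R_A=R_N$ then fails in every kinematical window, even with target-mass and higher-twist terms. At finite $Q^2$, the twist-two quark part of $R_A-R_N$ is given by integrals of the EMC slope. For the usual EMC shape, it is negative at medium $x$ and becomes positive before the EMC minimum, and the slope also bounds $R_A$ from below. These relations provide a baseline against which measurements of $R_A$ can isolate nuclear gluon and higher-twist effects.

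\end{document}
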